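# Convective Lyapunov Spectra from the Integrated Temporal Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convective Lyapunov spectrum $\Lambda(v,n)$ of a chain of coupled maps. The Legendre transform at fixed integrated density $n$, proposed by Kenfack Jiotsa, Politi and Torcini, is not exact. We prove that the transform must be applied to the *integrated* temporal spectrum. The proof covers all ergodic positive multipliers at coupling $\varepsilon\le1/2$, and noisy multipliers of either sign. The same spectrum is obtained from freely evolving perturbations, without boundary conditions. It has no jump at $v=0$. For Bernoulli maps we give it in closed form and identify the density $n_c$, previously associated with such a jump, as the maximum of a stiffness.

## Introduction

The growth of a localized perturbation along the line $x=vt$ is measured by the convective Lyapunov exponent [1]. This is the Legendre transform of the largest temporal exponent, which describes perturbations with an exponential profile of slope $\mu$ [2,3]. A whole spectrum $\Lambda(v,n)$, where $n$ is the integrated density of exponents, is defined by confining the perturbations to a moving window [4]. Kenfack Jiotsa, Politi and Torcini [5] proposed to compute it from the temporal spectrum $\lambda(n,\mu)$ by the rule

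$$\Lambda(v,n)=\lambda(n,\mu)-\mu v,\qquad v=\partial_\mu\lambda(n,\mu).\tag{1}$$

For $n>0$ they regarded the rule as formal and supported it by simulations. It has several branches above a density $n_c$, from which they inferred a jump of $\Lambda$ at $v=0$. They left open the meaning of $n_c$, and asked for a definition without boundary conditions, in the spirit of Ref. [6]. To our knowledge, Eq. (1) has since been neither proved nor corrected.

In this Letter we show that Eq. (1) fails already for Bernoulli maps, and we prove the relation that replaces it:

$$\int_0^n\Lambda(v,s)\,ds=\min_\mu\left[\int_0^n\lambda(s,\mu)\,ds-\mu nv\right].\tag{2}$$

We also answer the two open questions, the first for Bernoulli maps.

Several ingredients come from earlier work. The integrated temporal spectrum and its conjugate are the entropy potentials of Lepri, Politi and Torcini [3]. The expansion of minors in non-intersecting paths is classical [7], and Mu, Saberi and Kardar used it to study polymers at finite density [8]. A duality like Eq. (2) holds for periodic dimer models [9], and our gluing arguments are modelled on variational principles for random surfaces [10]. Minimization over $\mu$ also appears in the theory of Toeplitz spectra [11] and in the amoeba formula for non-Hermitian bands [12]. These works concern positive weights or periodic coefficients, whereas multipliers fluctuate and may change sign. We control the resulting cancellations by fractional moments, an idea from localization theory [13].

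## Theory

Consider the chain $y^x_{t+1}=f[c_0y^x_t+c_1(y_t^{x-1}+y_t^{x+1})]$, with $c_0=1-\varepsilon$, $c_1=\varepsilon/2$ and $0<\varepsilon<1$. Perturbations obey

$$u_t^x=m_t^x\left[c_1u_{t-1}^{x-1}+c_0u_{t-1}^x+c_1u_{t-1}^{x+1}\right],\tag{3}$$

where the multipliers $m_t^x$ are values of $f'$. We assume that they are bounded, that they are stationary and ergodic under the group of space-time shifts, and that $\mathbb E|\log|m||<\infty$.

Let $G$ be the tridiagonal coupling matrix. Its $r\times r$ diagonal blocks have determinant

$$d_r=\sum_{i=0}^r\rho_+^i\rho_-^{r-i},\qquad \rho_\pm=\tfrac12\left(c_0\pm\sqrt{1-2\varepsilon}\right).$$

With $d=|\rho_+|$ we have $|d_r|\le(r+1)d^r$ and $\limsup|d_r|^{1/r}=d$. We require one of two conditions.

**(A)** The multipliers are positive and $\varepsilon\le1/2$.

**(B)** For some $\beta,\Gamma>0$, the law of a multiplier conditioned on all the others satisfies $\mathbb E[\,|m-z|^{-\beta}\mid\text{others}]\le\Gamma$ for all real $z$. Moreover, $|d_r|\ge e^{-Cr}$ for some $C$ and all $r$.

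The bound on $d_r$ holds for every $\varepsilon\le1/2$, since then $d_r\ge d^r$. For $\varepsilon>1/2$ one has $d_r=c_1^r\sin((r+1)\vartheta)/\sin\vartheta$ with $\cos\vartheta=c_0/\varepsilon$, so it holds for almost every $\varepsilon$.

Condition (A) includes deterministic chains of orientation-preserving maps. Condition (B) includes logistic maps whose argument receives independent noise, modulo 1, with a density bounded above and away from zero. Indeed, the conditional density of one argument is then proportional to a product of four noise densities, and $f'$ is affine.

We compare three ways of measuring volume growth over a time $T$.

- **Window.** Set $u_t=0$ outside $\{1,\dots,L\}+\lfloor vt\rfloor$, as in Refs. [4,5]. The propagator is $U_v$.
- **Ring.** Restrict Eq. (3) to $N$ consecutive sites with periodic boundary conditions, and multiply its first and third terms by $e^{\mu}$ and $e^{-\mu}$. This describes profiles $e^{-\mu x}$. The propagator is $U^\mu$.
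- **Comb.** Perturb the infinite chain at the sites $x_i=\lfloor i/n\rfloor$, $i=1,\dots,k$, and put $L=\lceil k/n\rceil$. Let the perturbations evolve freely, and form
$$Z=\det\left(\partial u_T^{x_i+\lfloor vT\rfloor}/\partial u_0^{x_{i'}}\right)_{i,i'=1}^k .$$

**Theorem.** *Assume (A) or (B). There are nonrandom functions $H$ and $\Psi$ such that, for $0<n<1$, $|v|<1$ and real $\mu$, the following limits hold in $L^1$:*

$$\begin{aligned}
\frac1{LT}\log\|\wedge^kU_v\|&\to H(v,n)&&(L\to\infty,\ T/L\to\infty,\ k/L\to n),\\
\frac1{NT}\log\|\wedge^kU^\mu\|&\to\Psi(n,\mu)&&(N,T\to\infty,\ k/N\to n),\\
\frac1{LT}\log|Z|&\to H(v,n)&&(T\to\infty,\ T/L\to0).
\end{aligned}$$

*The function $H$ is continuous, and concave in the pair $(n,nv)$. Moreover,*

$$H(v,n)=\min_\mu\,[\Psi(n,\mu)-\mu nv],\qquad \Psi(n,\mu)=\sup_{|v|<1}[H(v,n)+\mu nv].\tag{4}$$

For the ring, and for windows with rational $v$, taking $T\to\infty$ first gives the sum of the $k$ largest Lyapunov exponents. These sums are concave in $k$. The individual exponents therefore converge to $\Lambda=\partial_nH$ and $\lambda=\partial_n\Psi$ wherever the derivatives exist, and Eq. (4) gives Eq. (2).

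The rest of this section contains the proof. We bound all three rates from above by one convex potential, and then show that windows attain the bound.

### Minors and paths

Below, $C$ denotes constants that depend only on $\varepsilon$ and the law of the multipliers, and on $\lambda,\mu$ when these are present. For a space-time site $p$ we put $w_p=C+|\log|m_p||$.

A nonzero term of the minor $\det G[J,I]$ moves each site of $I$ by at most one unit. Its only inversions are exchanges of adjacent sites. Summing over the exchanges shows that the minor vanishes unless the ordered sets $I$ and $J$ differ by at most one in each entry. In that case it has a factor $c_1$ for each moving particle, and a factor $d_r$ for each maximal block of $r$ adjacent particles at rest.

By the Cauchy–Binet formula, a $k\times k$ minor of the propagator is thus a sum over *histories* of $k$ ordered particles on distinct sites. The weight of a history is the product of the above factors and of the multipliers at the visited sites, so

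$$\log|\text{weight}|\ge-\sum_{p\ \text{visited}}w_p.\tag{5}$$

Under (A) all weights are positive.

On the ring there is an additional factor $\exp(\mu\times\text{total displacement})$. There are also the signs of cyclic permutations of the particles, which are positive for odd $k$. We prove lower bounds on the ring for odd $k$; concavity in $k$ extends them to even $k$.

Two facts will be used repeatedly.

- No particle crosses a gap of two empty sites that moves by at most one site per step. Weights factorize across such a gap.
- If two configurations satisfy $|x_i-x_i'|\le s$ for all $i$, then $\operatorname{median}(x_i-t,\,x_i',\,x_i+t)$, for $0\le t\le s$, is a history joining them. A configuration can also be shifted rigidly. In a frame that follows $\lfloor vt\rfloor$ with $|v|<1$, the rearrangement can be done during the steps at which the frame is at rest, and takes time $O(s)$.

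Let $X$ be the logarithm of the largest modulus of a $k\times k$ minor. It differs from $\log\|\wedge^kU\|$ by $O(L)$, with $L=N$ for the ring. For the comb, let $X=\log|Z|$. Let $B$ be the space-time region involved, with rows $1\le t\le T$. For the comb we take $B=[-T,L+T]\times[1,T]$.

### Cancellations

Given $K\subset B$, we *pin* $K$ by prescribing which of its sites are occupied. The compatible terms of a minor sum to a *piece* of that minor. Let $Y_K$ be the logarithm of the largest modulus of a piece, over all pinnings of $K$ and all minors entering $X$.

**Lemma 1.** $\mathbb E\,e^{\beta(Y_K-X)}\le C^{|K|+L}$, *with $\beta=1$ under (A).*

*Proof.* Under (A), $Y_K\le X$. Under (B), boundedness of $m$ gives

$$\mathbb E[\,|a+bm|^{-\beta}\mid\text{others}]\le C\max(|a|,|b|)^{-\beta}$$

whenever $a,b$ depend only on the other multipliers.

A minor $P$ is affine in each multiplier. A piece equals a monomial in the multipliers of $K$, of modulus at most $C^{|K|}$, times the coefficient $P'$ of that monomial in $P$. Apply the displayed inequality to the sites of $K$ one after another, each time keeping the coefficient that leads to $P'$. This gives $\mathbb E[\,|P'/P|^\beta;\,P'\ne0]\le C^{|K|}$. Now sum over the $2^{|K|}$ pinnings and the at most $4^L$ minors. ∎

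Hence $X\ge Y_K-C(|K|+L)$, both in expectation and with probability tending to one. Taking $K=B$ and using Eq. (5) for a rigidly moving configuration, we also see that $X/|B|$ is uniformly integrable, since $X\le C|B|$.

Lemma 1 lets us glue windows together. Place disjoint translated windows, called *cells*, inside $B$. Let $K$ be the rest of $B$, together with the first and last rows of the cells. Suppose that any choice of initial and final sets in the cells can be completed by a history outside them, leaving two empty sites on both sides of every cell.

Pin this outer history. The resulting piece is its weight times the product of the minors of the cells. Choosing the largest minor in each cell, and using Eq. (5) and Lemma 1, we get

$$\mathbb EX\ge\sum_{\text{cells }c}\mathbb EX_c-C(|K|+L).\tag{6}$$

On the ring, the contribution of the total displacement must be added.

### Joining windows

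A sequence of windows has *type* $(v_0,n_0)\in[-1,1]\times[0,1]$ if $L\to\infty$, $T/L\to\infty$, $k/L\to n_0$, and the velocities tend to $v_0$. Its *rate* is the limit of $\mathbb EX/(LT)$. This quantity is bounded, so the rate exists along a subsequence.

**Lemma 2.** *Let a sequence of type $(v_0,n_0)$ have rate $h_0$. Suppose $0<\alpha<1$ and*

$$|v-(1-\alpha)v_0|<\alpha,\qquad 0<n-(1-\alpha)n_0<\alpha .$$

*Then every sequence of type $(v,n)$ has $\liminf\mathbb EX/(LT)\ge h_0-C\alpha$.*

*Proof.* Take as a cell a late member of the first sequence, with parameters $k_0,L_0,T_0$. Consider a much larger window from the second sequence.

Divide time into periods of length $T_1=\lceil T_0/(1-\alpha)\rceil$. In each period, let a path $\gamma$ follow the wall of the cell for $T_0$ steps, rest for $L_0$ steps, and then rejoin the wall of the large window. The condition on $v$ makes this possible, and $\gamma$ stays within $O(T_1)$ of that wall.

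Place $\lfloor(1-\alpha)L/L_0\rfloor$ tracks of width $L_0$ parallel to $\gamma$, separated by two empty sites. Each track carries $k_0$ particles and contains one cell per period. During the rests, its particles are rearranged for the next cell. At all other times outside the cells they move rigidly.

The remaining particles form a packed block that follows $\gamma$. By the condition on $n$, their number is nonnegative and they fit in the window. The cells fill a fraction $(1-\alpha)^2-o(1)$ of $B$, so Eq. (6) gives the claim. ∎

For $|v|<1$ and $0<n<1$, apply the lemma with $(v_0,n_0)=(v,n)$ and let $\alpha\to0$. It shows that all sequences of this type have the same rate, which we call $H(v,n)$. Applied to nearby types, it shows that $H$ is continuous. For a boundary type with rate $h_0$, it gives $\limsup H\ge h_0$ as that type is approached.

**Lemma 3.** *$H$ is concave in $(n,nv)$.*

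*Proof.* Take interior types $(v_1,n_1)$ and $(v_2,n_2)$. By continuity we may assume $v_1\ne v_2$. Choose $\xi,\tau$ with $\xi-\tau v_i=1/n_i$ for $i=1,2$.

Let $\gamma$ be a zigzag whose slopes $v_1,v_2$ alternate over times $p_1\Theta,p_2\Theta$, where $p_1+p_2=1$. Define walls

$$\gamma_b(t)=\gamma(t-bk_0\tau)+bk_0\xi,\qquad b=0,\dots,R.$$

The distance between consecutive walls lies between $k_0/n_1$ and $k_0/n_2$. It equals $k_0/n_i$ on the portions of slope $v_i$, except within time $O(k_0)$ of the corners.

Put $k_0$ particles between each pair of consecutive walls. On each straight portion place a cell of width $k_0/n_i-O(1)$ and duration $p_i\Theta-O(k_0)$. Near a corner, pack the particles along the left wall, move them rigidly around the corner, and unpack them.

Take $1\ll k_0\ll\Theta\ll Rk_0\ll T$. The whole arrangement fits in a window of width $Rk_0/n+O(\Theta)$ and velocity $v$, where

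$$v=p_1v_1+p_2v_2,\qquad 1/n=p_1/n_1+p_2/n_2.$$

The cells fill all but a vanishing fraction of it. Equation (6) gives

$$H(v,n)\ge\sum_i\frac{np_i}{n_i}H(v_i,n_i).$$

The weights $np_i/n_i$ sum to one and average the points $(n_i,n_iv_i)$ to $(n,nv)$. ∎

### The potential

Write Eq. (3) as $Du=0$, where $D$ is indexed by space-time sites and has unit diagonal. Consider a minor $\det D[B,Q]$ with finite row set $B$ and column set $Q$.

In each of its terms, a row $p$ selects either the column $p$ or one of the three sites preceding $p$. In the first case we call $p$ empty. In the second, $p$ is occupied and is reached by a step from the selected site. Thus the terms are families of paths from $Q\setminus B$ to $B\setminus Q$. All terms have the same total displacement $\mathcal J$ and the same number $\mathcal N$ of occupied sites, because

$$(\mathcal J,\mathcal N)=\sum_{p\in B}p-\sum_{p\in Q}p.$$

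Clearly $|\mathcal J|\le\mathcal N\le|B|$.

Call $Q$ *admissible* if it contains every site that lies in $B$ together with its three successors. Paths then begin and end only at the boundary of $B$. Define

$$F_B(\lambda,\mu)=\log\sum_{Q\ \text{admissible}}|\det D[B,Q]|\,e^{\mu\mathcal J-\lambda\mathcal N}.$$

This function is convex. It is nonnegative, because $Q=B$ contributes 1. For a single site,

$$e^{F}=1+|m|e^{-\lambda}(c_0+2c_1\cosh\mu).$$

The Laplace expansion gives $F_{B\cup B'}\le F_B+F_{B'}$ for disjoint sets, since only admissible column sets contribute to it. Therefore $\mathbb EF_B/|B|$ converges on large squares to a finite convex function $\Phi(\lambda,\mu)$. Moreover,

$$\begin{aligned}
&\mathbb EF_B\ge|B|\Phi&&\text{if translates of }B\text{ tile the plane},\\
&\mathbb E(F_B-|B|\Phi)^+=o(|B|)&&\text{if }|\partial B|=o(|B|).
\end{aligned}\tag{7}$$

For the first line, cover a large square by translates of $B$ and single sites. For the second, cover $B$ by squares of fixed size and single sites, average over the position of the grid, and use the mean ergodic theorem. Then let the size of the squares grow. In particular, $F_B/|B|\to\Phi$ in $L^1$ on windows.

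By Jacobi's identity for complementary minors, the minor of the propagator from $I$ to $J$ equals $\pm\det D[B,(B\setminus J)\cup I]$. It has $\mathcal N=kT$. For the window and the comb, $\mathcal J=kvT+o(LT)$. Thus

$$X\le F_B+\lambda kT-\mu kvT+o(LT).$$

For the ring, first expand along the $2T$ rows with $x=1$ or $x=N$, at a cost $C^T$. This gives $X\le F_{B'}+\lambda kT+CT$, where $B'$ consists of the other rows.

By Eq. (7), up to errors that vanish in $L^1$,

$$\begin{aligned}
\text{window and comb:}\quad &X/(LT)\le\inf_{\lambda,\mu}[\Phi+\lambda n-\mu nv],\\
\text{ring:}\quad &X/(NT)\le\inf_\lambda[\Phi+\lambda n].
\end{aligned}\tag{8}$$

### Windows attain the bound

**Lemma 4.** *If $\Phi$ is differentiable at $(\lambda,\mu)$, there is a sequence of some type $(v_0,n_0)$ whose rate satisfies $h_0-\lambda n_0+\mu n_0v_0\ge\Phi(\lambda,\mu)$.*

*Proof.* Put $n=-\partial_\lambda\Phi$ and $j=\partial_\mu\Phi$. Then $|j|\le n\le1$.

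*The case $n=0$.* By convexity, $\Phi$ is constant for larger $\lambda$. The single-site formula and Eq. (7) show that this constant is zero. Empty windows have rate zero.

*The case $n=1$.* Now $\Phi+\lambda$ is constant for smaller $\lambda$. Apply Eq. (7) to one row of $\ell$ sites and let $\lambda\to-\infty$. At most $(\ell+2)^2$ minors survive. Each consists of a block moving right, a block at rest and a block moving left. Letting $\ell\to\infty$ gives

$$\Phi(\lambda,\mu)+\lambda\le\mathbb E\log|m|+\max(\log d,\ \log c_1+|\mu|).$$

Full windows, with $k=L$, attain this value. They have velocity $\pm1$, or velocity $0$ and lengths such that $|d_L|^{1/L}\to d$.

*The case $0<n<1$.* Put $v=j/n$. Fix a small $\eta>0$ and integers $M,R$. Let $B$ be the window of velocity $v$ and duration $T=ML$, where $L\to\infty$ through multiples of $R$. The following estimates hold with probability tending to one. We select a large admissible minor and then remove the paths that begin or end at the sides of $B$.

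*Step 1: density and current are uniform.* Divide $B$ into parallelograms $B_s$ of width and duration $L/R$. Call the rows $t\in(L/R)\mathbb Z$ *marked*. Laplace expansion of all admissible minors along the $B_s$ produces $2^{O(L)}$ products. Each product fixes the occupation of the marked rows.

By Eq. (7), there are an admissible $Q$ and a piece $P$ of its minor, pinned on the marked rows, with

$$\log|P|+\mu\mathcal J-\lambda\mathcal N\ge|B|\Phi-o(L^2).\tag{9}$$

This piece contains a product $\prod_s\det D[B_s,Q_s]$ that obeys the same bound.

The logarithm of each factor, with its exponential weight, is at most $F_{B_s}\le|B_s|\Phi+o(L^2)$. So each factor attains $|B_s|\Phi$ up to $o(L^2)$. Comparison with the upper bound at any fixed $(\lambda',\mu')$ gives

$$(\mu'-\mu)\mathcal J_s-(\lambda'-\lambda)\mathcal N_s\le|B_s|\,[\Phi(\lambda',\mu')-\Phi(\lambda,\mu)]+o(L^2).$$

Differentiability now implies $(\mathcal N_s,\mathcal J_s)=|B_s|(n,j)+o(L^2)$.

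*Step 2: paths are nearly straight.* For a term of $P$, let $h(x,t)$ count the occupied sites of row $t$ up to $x$. In row 0 we count the columns of $Q$. Add the number of paths that ended at the left side at times $0<t'<t$, and subtract the number that began there. This correction depends only on $Q$.

Away from the sides, $h(x,t)-h(x-1,t)$ is the occupation number, and $h(x,t-1)-h(x,t)$ is the net number of steps across the bond $(x,x+1)$. Thus $h$ has bounded increments. For a term of the selected product, Step 1 shows that its mean gradient over every $B_s$ is $(n,-j)+o(1)$.

Uniformly Lipschitz functions that vanish at a common point, and whose gradients converge weakly to a constant, converge uniformly to a linear function. Hence, if $R$ is large enough,

$$|h(x,t)-n(x-vt)|\le\eta L\qquad\text{throughout the window.}\tag{10}$$

All terms of $P$ have the same $h$ on the marked rows, so their heights differ elsewhere by $O(L/R)$. After increasing $R$, they all satisfy Eq. (10).

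Give each occupied site the label $h$. Away from the sides,

$$h(x-1,t-1)\le h(x,t)\le h(x+1,t-1),$$

so each label moves by at most one site per step.

*Step 3: removal of the outer paths.* Let $\kappa=4\eta/n+3\eta/(1-n)$. Pin also the two collars of width $\kappa L$ along the sides, and keep the largest resulting piece $P_1$. Then $|P_1|\ge4^{-\kappa LT}|P|$. Equation (10) has three consequences.

- The labels in $(2\eta L,(n-2\eta)L]$ are present at all times and stay away from the sides.
- All other labels lie within $4\eta L/n$ of a side.
- Every row has an empty site $z_t$ in the left collar, farther than $4\eta L/n$ from the side and not among the last two sites of the collar. The same holds on the right.

Erase the other labels from the pinning. This defines a piece $P_2$ of an ordinary $k\times k$ minor of the window, with $k=(n-4\eta)L+O(1)$.

Both pieces are determinants. They are obtained from the corresponding submatrices of $D$ by deleting the row and column of each pinned empty site, and setting to zero the diagonal entry of each pinned occupied site.

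The columns of time $t$ to the left of $z_t$ have entries only in rows of time $t+1$ with $x\le z_t$. The rows of time $t+1$ with $x<z_t$ have entries only in these columns. Hence these columns, with the rows of time $t+1$ whose labels are at most $h(z_t,t)$, form a diagonal block of a block-triangular matrix.

Split off these blocks for all $t$ and on both sides. What remains is the same determinant for $P_1$ and $P_2$. Each block of $P_1$ has determinant at most $C^{\kappa L}$ in modulus. The blocks of $P_2$ are steps of a history and obey Eq. (5). Therefore

$$\log|P_2|\ge\log|P_1|-\sum_{p\in\text{collars}}w_p .$$

The pinned set is deterministic and has relative area $2\kappa+o(1)$. Equation (9), Step 1, the ergodic theorem and Lemma 1 give

$$X/|B|\ge\Phi+\lambda n-\mu j-C\kappa$$

with probability tending to one. Uniform integrability gives the same bound for $\liminf\mathbb EX/|B|$. The constant does not depend on $M$, so a diagonal sequence with $\eta\to0$ and $M\to\infty$ proves the lemma. ∎

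### Proof of the theorem

Lemmas 2 and 4 and Eq. (8) give

$$\Phi(\lambda,\mu)=\sup_{0<n<1,\ |v|<1}[H(v,n)-\lambda n+\mu nv]$$

at every point of differentiability. Both sides are finite and convex, so the identity holds everywhere. By Lemma 3 and Fenchel duality,

$$H(v,n)=\inf_{\lambda,\mu}[\Phi+\lambda n-\mu nv].$$

The upper bound (8) thus equals the limit of the expectations. This proves $L^1$ convergence for the window.

Define $\Psi(n,\mu)=\inf_\lambda[\Phi+\lambda n]$. This function is finite and convex in $\mu$. Its slopes lie in $[-n,n]$, because $|\mathcal J|\le\mathcal N$. One-dimensional duality gives both identities in Eq. (4). The minimum is attained because $|nv|<n$.

For the ring, use the construction of Lemma 2 with $(v_0,n_0)=(v,n)$ and small $\alpha$, wrapped around the ring. The cells that meet the bond between sites $N$ and 1 form a vanishing fraction; replace them by rigid motion. The total displacement is $kvT+o(NT)$. Equation (6) gives the lower bound $H(v,n)+\mu nv$ as $\alpha\to0$. Its supremum over $v$ matches Eq. (8).

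For the comb, divide the initial sites into groups of $k_0$ consecutive ones, with $1\ll k_0\ll T$. Give each complete group a cell of velocity $v$, width $k_0/n-O(1)$ and duration $T-O(k_0)$. Move the last, incomplete group rigidly. The first and last $O(k_0)$ steps suffice to pass between the comb and any configurations in the cells. Since $T/L\to0$, the cells fill all but a vanishing fraction of $B$. Equation (6) gives the lower bound $H(v,n)$, which again matches Eq. (8). ∎

## Analytical Results

### Convective exponents vs velocity

Where the functions involved are smooth, differentiating Eq. (4) gives

$$\Lambda(v,n)=\lambda(n,\mu)-\mu v,\qquad v=\frac1n\int_0^n\partial_\mu\lambda(s,\mu)\,ds.\tag{11}$$

The first half of Eq. (1) survives, but the velocity is an average over all exponents down to the one considered. A small exponent is measured through a volume that also contains all the more unstable directions, and the window fixes the mean velocity of that volume. Since $\Psi$ is convex in $\mu$, no choice of branch arises.

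The function $H$ is continuous, and concave in $n$. Hence $\Lambda(v,n)\to\Lambda(v_0,n)$ as $v\to v_0$, at every $n$ where $\Lambda(v_0,\cdot)$ is continuous. If the statistics are reflection symmetric, $\Psi$ is even in $\mu$, so $H(0,n)=\Psi(n,0)$. At every continuity point of the ordinary spectrum we therefore have

$$\lim_{v\to0}\Lambda(v,n)=\lambda(n,0),$$

whether or not $n>n_c$.

A sum rule provides an independent check that needs neither (A) nor (B). Take $\varepsilon<1/2$. The one-step determinant of the window is the product of the multipliers times $d_L$ when the window rests, and times $c_1^L$ when it moves. The mean of all exponents thus tends to

$$\mathbb E\log|m|+(1-|v|)\log d+|v|\log c_1 .$$

Suppose that limiting spectra exist. The exponents are bounded above, so $\int_0^1\Lambda(v,n)\,dn$ is at least this value. For the ring at $\mu=0$ the integral equals $\mathbb E\log|m|+\log d$, because $G^{-1}$ is bounded and $\log|m|$ is integrable. Fatou's lemma gives

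$$\int_0^1\Lambda(0^+,n)\,dn\ge\int_0^1\lambda(n,0)\,dn.$$

A downward jump for $n>n_c$, with no change for $n<n_c$, is therefore impossible even for deterministic logistic maps.

### Convective exponents vs density

For Bernoulli maps $m=a$ is constant. Take $\varepsilon\le1/2$, and put $q=\pi n$ and $\omega(z)=1-\varepsilon+\varepsilon\cosh z$. The ring matrix is circulant, and $|\omega(\mu+iq)|$ decreases with $q$ on $[0,\pi]$. Hence $\lambda(n,\mu)=\log|a\,\omega(\mu+iq)|$, as in Ref. [3]. The Cauchy–Riemann equations give

$$\partial_\mu\Psi=\frac1\pi\arg\omega(\mu+iq).$$

The condition in Eq. (11) becomes $\arg\omega(\mu+iq)=vq$, which is a quadratic equation for $e^\mu$. For $0\le v<1$, its only solution with $\mu\ge0$ is

$$e^\mu=\frac{(1-\varepsilon)\sin vq+\sqrt{\varepsilon^2\sin^2q+(1-2\varepsilon)\sin^2vq}}{\varepsilon\sin[(1-v)q]}.$$

Taking the imaginary part of $\omega e^{-iq}=|\omega|e^{-i(1-v)q}$ then yields the whole spectrum:

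$$\Lambda(v,n)=\log\frac{a\sin q\,\left(1-\varepsilon+\varepsilon e^{-\mu}\cos q\right)}{\sin[(1-v)q]}-\mu v.\tag{12}$$

The spectrum is even in $v$. For rational $v$, the condition on $\arg\omega$ is of the kind familiar from Toeplitz theory [11].

Equation (12) disproves Eq. (1). For $n>n_c$, the branch selected in Ref. [5] tends to $\log(a\sqrt{1-2\varepsilon}\,\sin q)$ as $v\to0^+$. At $a=2$, $\varepsilon=1/3$ and $n=3/4$ this is $\log\sqrt{2/3}$. The true limit is $\log[(4-\sqrt2)/3]$.

To interpret $n_c$, introduce the stiffness

$$\chi(n)=\partial_\mu^2\Psi(n,0)=\frac{\varepsilon\sin q}{\pi(1-\varepsilon+\varepsilon\cos q)}.$$

It measures the response of the current $nv$ to the tilt $\mu$, and it is positive for all $0<n<1$. Equation (4) gives

$$\Lambda(v,n)=\lambda(n,0)-\frac{v^2}2\,\frac{d}{dn}\frac{n^2}{\chi(n)}+O(v^4).$$

Equation (1) has $1/\chi'(n)$ in place of this derivative. It becomes singular where $\chi'=0$, that is, at $\cos q=-\varepsilon/(1-\varepsilon)$. This is the density $n_c$ of Ref. [5]. Thus $n_c$ is the density of maximal stiffness, and the true spectrum is analytic there.

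For $n<n_c$, the ratio of the true $v^2$ coefficient to the one predicted by Eq. (1) is

$$1-\left(1-n\chi'/\chi\right)^2 .$$

At $\varepsilon=1/3$, the value simulated in Ref. [5], the cubic term of $\chi$ vanishes and the ratio is $1-O(n^8)$. Even at $n=1/2$ it is $1-(1-\pi/4)^2\approx0.954$. This helps to explain why Eq. (1) agreed so well with the simulations.

## Discussion and conclusions

The convective and temporal spectra determine each other through a Legendre transform of their partial sums. The convective spectrum is accordingly encoded in the entropy potential, as the chronotopic approach [3] anticipated. The comb limit shows that it does not depend on the walls of the window: it is the growth rate of a determinant of freely evolving perturbations, with $T/L\to0$.

Three questions remain. First, the noiseless logistic chain is not covered by (A) or (B). For it we have only the upper bounds (8) and the sum rule, and equality would require control of cancellations without noise. Second, the proof excludes a null set of couplings above $1/2$, including $\varepsilon=2/3$, where $d_2=0$. Third, we have not treated the open windows of Ref. [6] at finite $T/L$. We expect their spectra to solve a variational problem with local density $H$.

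## References

1. R. J. Deissler and K. Kaneko, *Phys. Lett. A* **119** (1987) 397.
2. A. Politi and A. Torcini, *Europhys. Lett.* **28** (1994) 545.
3. S. Lepri, A. Politi and A. Torcini, *J. Stat. Phys.* **82** (1996) 1429; *J. Stat. Phys.* **88** (1997) 31; *Chaos* **7** (1997) 701.
4. G. Mayer-Kress and K. Kaneko, *J. Stat. Phys.* **54** (1989) 1489.
5. A. Kenfack Jiotsa, A. Politi and A. Torcini, *Convective Lyapunov Spectra*, arXiv:1201.4346; *J. Phys. A* **46** (2013) 254013.
6. P. Cipriani and A. Politi, *J. Stat. Phys.* **114** (2004) 205.
7. S. Karlin and J. McGregor, *Pacific J. Math.* **9** (1959) 1141; B. Lindström, *Bull. London Math. Soc.* **5** (1973) 85; I. Gessel and G. Viennot, *Adv. Math.* **58** (1985) 300.
8. S. Mu, A. A. Saberi and M. Kardar, *A Spectral Route to Directed-Polymer Glasses*, arXiv:2608.03730.
9. R. Kenyon, A. Okounkov and S. Sheffield, *Ann. Math.* **163** (2006) 1019.
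10. H. Cohn, R. Kenyon and J. Propp, *J. Amer. Math. Soc.* **14** (2001) 297; A. Krieger, G. Menz and M. Tassy, arXiv:1710.11330.
11. P. Schmidt and F. Spitzer, *Math. Scand.* **8** (1960) 15.
12. H.-Y. Wang, F. Song and Z. Wang, *Phys. Rev. X* **14** (2024) 021011.
13. M. Aizenman and S. Molchanov, *Commun. Math. Phys.* **157** (1993) 245.
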